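# Classification of Barabási–Albert networks by betweenness centrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale-free networks have been sorted into two universality classes by the exponent $\eta$ of their betweenness centrality distribution. The Barabási–Albert tree has $\eta=2$, while the same model with loops was assigned $\eta\approx2.2$ on numerical grounds. Here we prove that the two belong to different classes, but that both have $\eta=2$. For linear preferential attachment on $N$ vertices with any positive density of loops, the mean of $\min(g/N,x)$, where $g$ is the betweenness centrality, is asymptotic to $\ln x/\ln\ln x$ throughout the range $1\ll x\le N$. The tree gives $\ln x$. Loops therefore suppress the tail by an iterated logarithm, with an amplitude that does not depend on their density.

---

Growth with preferential attachment produces scale-free (SF) networks, whose degrees follow a power law $P_D(k)\sim k^{-\gamma}$ [1]. Since $\gamma$ varies with the details of the growth rule, Goh *et al.* [2, 3] proposed to classify SF networks by the traffic on their shortest pathways. The traffic through a vertex $v$ is measured by its betweenness centrality (BC) [4],

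$$g_v=\sum_{i\ne j}\frac{\sigma_v(i,j)}{\sigma(i,j)}.\tag{1}$$

The sum is over ordered pairs, $\sigma(i,j)$ is the number of shortest pathways (geodesics) from $i$ to $j$, and $\sigma_v(i,j)$ counts those with $v$ in their interior. Fits to $P_B(g)\sim g^{-\eta}$ gave $\eta\approx2.2$ (class I) or $\eta=2.0$ (class II). The test used in Ref. [3] to separate the classes was the Barabási–Albert (BA) model, with $m\ge2$ against $m=1$ edges per new vertex.

The tree case $m=1$ is understood. The value $\eta=2$ was derived in Refs. [3, 5] and proved by Bollobás and Riordan [6]. The case with loops has been disputed. Barthélemy [7] questioned universality and measured $\eta=2.3(1)$ for the BA model. In reply, Goh *et al.* [8] let each new vertex bring two edges with probability $p$ and one otherwise. They saw the exponent rise from 2.0 to 2.2 as $p$ increased, and left the question open. Bareinboim and Barbosa [9] doubted that the distribution in SF networks is a power law at all. These conclusions for networks with loops rest on simulations.

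In this paper we treat the BA model with loops rigorously. Let $F(x)$ be the fraction of the $N$ vertices with $g_v>xN$, and put

$$T(x)=\int_0^xF(u)\,du=\frac1N\sum_v\min\Big(\frac{g_v}N,\,x\Big),\qquad \rho(x)=\frac{\ln x}{\ln\ln x}.\tag{2}$$

**Theorem.** *In the model defined below, suppose that a new vertex brings two or more edges with probability $p>0$. Then for every sequence $x=x_N\to\infty$ with $x\le N$,*

$$T(x)/\rho(x)\to1\quad\text{in probability.}\tag{3}$$

At the endpoint $x=N$, Eq. (3) says that the mean distance is asymptotic to $\ln N/\ln\ln N$, as is known for constant $m\ge2$ [10]. The theorem determines how this total traffic is distributed over all smaller scales, however slowly $x$ grows. It rules out $\eta=2.2$, and it also rules out the pure inverse-square law of the tree.

## Model Networks Investigated

Let $m_2,m_3,\dots$ be independent and identically distributed in $\{1,\dots,m_*\}$, with $p=\mathbb P(m_k\ge2)$. Vertex 2 is joined to vertex 1 by $m_2$ edges. Each later vertex $k$ sends $m_k$ edges, one at a time, to earlier vertices chosen in proportion to their current degrees. Pathways are counted as sequences of vertices, so parallel edges do not affect Eq. (1). This family has $\gamma=3$. It contains the BA model in its sequential form, for every $m$, and the linear-attachment case of the model of Ref. [8].

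We use the Pólya urn representation of Berger *et al.* [11], extended to random $m_k$ in Ref. [12]. Put $M_k=m_2+\dots+m_k$, $M_1=0$ and $\psi_1=1$. Given the $m_k$, take independent variables $\psi_k\sim\mathrm{Beta}(m_k,\,2M_{k-1}+m_k)$ for $k\ge2$, and set

$$\phi_j=\psi_j\prod_{l=j+1}^N(1-\psi_l),\qquad s_k=\sum_{j<k}\phi_j,\qquad \chi_k=k\psi_k .$$

Given these variables, *the edges are independent, and each edge sent by $k$ ends at $j<k$ with probability $\phi_j/s_k$.* We call $\phi(A)=\sum_{j\in A}\phi_j$ the weight of $A$. The total weight is 1. We write $[K]$ for the set of labels at most $K$, and $B(v,r)$ for the ball of radius $r$ around $v$, which is empty if $r<0$.

Call $k$ a *connector* if $m_k\ge2$ and $\chi_k\ge1$. The Appendix shows that the following estimates hold almost surely when $p>0$. First,

$$s_k\asymp\sqrt{k/N}\quad(k\ge2),\qquad \phi_k\asymp\chi_k/\sqrt{kN}.\tag{4}$$

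Second, for $0\le\lambda\le3/2$ and every interval $I=(K,K']$ with $K'-K\ge10\sqrt{K'}$,

$$\sum_{k\in I}\frac{(1+\chi_k)^3}{k^\lambda}\le C\sum_{k\in I}k^{-\lambda},\qquad \sum_{\text{connectors }k\in I}k^{-\lambda}\ge c\sum_{k\in I}k^{-\lambda},\tag{5}$$

where the last inequality requires $K$ to be large.

From now on we fix such a realization of the infinite sequences $(m_k)$ and $(\psi_k)$. It suffices to prove Eq. (3) conditionally, since dominated convergence then removes the conditioning. We also fix $0<\varepsilon\le1/100$. The positive constants $c,C$ and the meaning of "large" may depend on these choices, but not on $N$, $x$, or the integer $t$ below.

Pathways are counted by the truncated first-moment method of Refs. [10, 13]. Put $W_k=(1+\chi_k)\sqrt{N/k}$. By Eq. (4), distinct vertices $v_0,\dots,v_n$ form a path with probability at most

$$\prod_{i=1}^n\frac{C\,W_{v_{i-1}}W_{v_i}}N.\tag{6}$$

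A vertex with label at most $N/y^2$ is a *$y$-hub*. Its degree is typically of order $y$ or more. For $y\ge2$ and $N^{-1/4}\le\delta\le1/2$, Eq. (5) gives $\sum_kW_k\le CN$ and

$$\sum_{k\le N/y^2}W_k\le\frac{CN}y,\qquad\sum_{k>N/y^2}W_k^2\le CN\ln y,\qquad\sum_{k>(1-\delta)N}W_k^2\le C\delta N.\tag{7}$$

## Hubs along the Shortest Pathways

Let $U,V$ be independent uniform vertices, let $D=d(U,V)$, and let $\Gamma=(v_0,\dots,v_D)$ be a uniformly chosen geodesic from $U$ to $V$. We need two facts, both proved in the Appendix. The first says that a ball which stops $t$ steps short of a random vertex has very small weight.

**Lemma 1.** *Let $t\le0.6\rho(N)$ be a large integer, let $t^{-t/2}\le\beta\le1/2$, and fix a vertex $v$. With probability at least $1-t^{-10}$,*

$$\phi\Big(B\big(v,\,d(U,v)-t\big)\cap[(1-\beta)N]\Big)\le\beta^{-1}t^{-(1-\varepsilon)t}.$$

Apply this with $v=1$, $\beta=1/2$ and $t=t_1:=\lfloor(\frac12+\varepsilon)\rho(N)\rfloor$. The bound is then smaller than $\phi_1\asymp N^{-1/2}$, so $\mathbb P(d(U,1)\ge t_1)\le t_1^{-10}$. Equation (A1) below gives $\mathbb E\,d(U,1)^2\le C\ln^2N$. The triangle and Cauchy–Schwarz inequalities now yield

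$$\mathbb E\,(D-2t_1)^+\le C\,t_1^{-5}\ln N=o(1).\tag{8}$$

For a large integer $t\le t_1$, define

$$L=\lceil\varepsilon t\rceil,\qquad y=t^{(1-4\varepsilon)t},\qquad\delta=y^{-1/2}.$$

At scale $t$, a *hub* means a $y$-hub, and a vertex is *young* if its label exceeds $(1-\delta)N$. An *anchor* of a path is a hub or a pair of consecutive young vertices. The second fact is that a geodesic passes an anchor near its $t$-th step.

**Lemma 2.** *Let $\Lambda\subset[t-L,t+L]$ consist of $L$ consecutive integers. The probability that $D\ge2t$ and $(v_i)_{i\in\Lambda}$ contains no anchor is at most $Ct^{-2}$.*

This confines the geodesics to a small part of the network. Let $H_t$ consist of the hubs and of all vertices on paths of length at most $2L$ that start with an anchor, end with a disjoint anchor, and have no interior hub. Sum Eq. (6) over such paths using Eq. (7). Apart from an overall factor $N$, a hub at an end contributes $C/y$, a young pair at an end contributes $C\delta^2=C/y$, and every other vertex contributes $C\ln y$. Hence

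$$\mathbb E|H_t|\le Ny^{-2}(C\ln y)^{2L}\le N\,t^{-(2-11\varepsilon)t}.\tag{9}$$

If $\Gamma$ has anchors in both $[t-L,t-1]$ and $[t+1,t+L]$, then taking the nearest one on each side shows that $v_t\in H_t$. Therefore

$$\mathbb P(D\ge2t,\ v_t\notin H_t)\le Ct^{-2}.\tag{10}$$

By symmetry the same bound holds for $v_{D-t}$.

## Distribution of the Betweenness Centrality

We now prove the theorem.

*Upper bound.* Let $t_0=\lceil(\frac12+4\varepsilon)\rho(x)\rceil$ and $H=\bigcup_{t_0\le t\le t_1}H_t$. Since $(2-11\varepsilon)(\frac12+4\varepsilon)>1$, Eq. (9) gives $\mathbb E|H|=o(N/x)$. By Eq. (2),

$$T(x)\le\frac{x|H|}N+\frac1{N^2}\sum_{v\notin H}g_v .$$

The last term is the expected number, given the network, of interior vertices of $\Gamma$ outside $H$. Sort these vertices by their distance $t$ from the nearer end of $\Gamma$. At most $2t_0$ have $t<t_0$, at most $(D-2t_1)^+$ have $t>t_1$, and Eq. (10) covers the rest. With Eq. (8),

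$$\mathbb E\,T(x)\le2t_0+C\sum_{t\ge t_0}t^{-2}+o(1)=(1+8\varepsilon+o(1))\rho(x).\tag{11}$$

*Lower bound.* Let $n=\lfloor(1-\varepsilon)\rho(x)/2\rfloor$. By Eqs. (6) and (7), the expected number of paths from $U$ of length at most $2n$ that contain no $x$-hub is at most $(C\ln x)^{2n}=x^{1-\varepsilon+o(1)}$. The expected number that end at their first $x$-hub is at most $x^{-\varepsilon+o(1)}$. By Markov's inequality, the set

$$A=\{u:|B(u,2n)|\le x^{1-\varepsilon/2}\}$$

satisfies $|A|/N\to1$ in probability.

In Eq. (1), keep only the pairs $i,j\in A$ with $d(i,j)>2n$, and only their contributions to vertices within distance $n$ of $i$ or $j$. Each such pair contributes exactly $2n$ in total. If a vertex $v$ receives anything, then $B(v,n)\subset B(u,2n)$ for some $u\in A$. It therefore receives at most $2N|B(v,n)|\le xN$, so the truncation in Eq. (2) removes none of these contributions. Thus, in probability,

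$$T(x)\ge2n\,\frac{|A|\,(|A|-x^{1-\varepsilon/2})}{N^2}=(1-\varepsilon-o(1))\rho(x).\tag{12}$$

Since $\varepsilon$ is arbitrary, Eq. (12) gives $\mathbb E(1-T/\rho)^+\to0$, and Eq. (11) gives $\limsup\mathbb E\,T/\rho\le1$. Together these imply $\mathbb E|T/\rho-1|\to0$. ∎

## Comparison of the Two Classes

For the tree, Bollobás and Riordan [6] proved that, in our normalization, $g/N$ converges in distribution to a variable equal to $2n$ with probability $2/[(2n+1)(2n+3)]$, $n\ge0$. In this limit $F(x)\sim1/x$ and $T(x)\sim\ln x$.

For $p>0$ the theorem has three consequences. All limits are in probability.

(i) *The exponent is $\eta=2$.* Let $x\to\infty$ with $x\le N^{1-\varepsilon}$. For every small $\alpha>0$, monotonicity of $F$ gives

$$\frac{T(x^{1+\alpha})-T(x)}{x^{1+\alpha}}\le F(x)\le\frac{T(x)}x .$$

By Eq. (3), $F(x)=x^{-1+o(1)}$.

(ii) *The distribution is not a pure power law.* For fixed $0<\alpha<1$ and $1\ll x\le N$, subtracting $T(x^\alpha)$ from $T(x)$ gives

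$$\frac1{(1-\alpha)\ln x}\int_{x^\alpha}^x uF(u)\,\frac{du}u=\frac{1+o(1)}{\ln\ln x}.\tag{13}$$

For the limiting distribution of the tree, the same average tends to 1.

(iii) *The amplitude is universal.* Equation (13) is the same for $m=2$, for $m=3$, and for an arbitrarily small fixed $p>0$. The change of class occurs exactly at $p=0$.

| Class | Networks | $T(x)$ | $F(x)$, averaged as in Eq. (13) | $\eta$ |
|---|---|---|---|---|
| I | $p>0$, including BA with $m\ge2$ | $\ln x/\ln\ln x$ | $1/(x\ln\ln x)$ | 2 |
| II | $p=0$, the BA tree [6] | $\ln x$ | $1/x$ | 2 |

A tail exactly proportional to $1/(x\ln\ln x)$ has the apparent exponent $\eta=2+1/(\ln x\,\ln\ln x)$, which is about 2.24 at $x=30$ and 2.14 at $x=100$. This suggests an origin for the fitted value 2.2. It is only an illustration, since the theorem does not control local slopes at finite $x$.

## Conclusions

Linear preferential attachment networks with bounded, independent, identically distributed numbers of new edges fall into exactly two classes under the asymptotics of $T(x)$. The classes share the exponent $\eta=2$ and differ by a factor $\ln\ln x$. With loops, the mean BC truncated at level $x$ is asymptotically the mean distance in a network of $x$ vertices. A pointwise version of Eq. (13), and the mass-distance relation of Ref. [3], are not settled here.

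## APPENDIX

### The weights

The urn representation follows from Beta conjugacy. Given the edges placed before a particular edge of $k$, the variables $\psi_l$, $2\le l<k$, are independent with laws $\mathrm{Beta}(\deg l,\Delta_{l-1})$, where $\Delta_l=\sum_{j\le l}\deg j$. The conditional mean of $\phi_j/s_k=\psi_j\prod_{j<l<k}(1-\psi_l)$ telescopes to $\deg j/\Delta_{k-1}$, which is the attachment rule.

Given the $m_k$, the variables $\ln(1-\psi_k)$, $k\ge3$, are independent. Their means are $-\frac12\ln(M_k/M_{k-1})+O(k^{-2})$ and their variances are $O(k^{-2})$. Kolmogorov's convergence theorem gives $\prod_{l=2}^k(1-\psi_l)\asymp k^{-1/2}$ almost surely. Since $s_k=\prod_{l=k}^N(1-\psi_l)$, Eq. (4) follows.

Given the $m_k$, the $\chi_k$ are independent, have uniformly bounded moments of every order, and satisfy $\mathbb P(\chi_k\ge1)\ge c$. A sum over the block $(j^2,(j+1)^2]$ of independent variables with bounded fourth moments deviates from its mean by more than $cj$ with probability $O(j^{-2})$. Apply this and the Borel–Cantelli lemma first to the indicators of $m_k\ge2$, then to $(1+\chi_k)^3$ and to the connector indicators. Almost surely, each large block has $\sum(1+\chi_k)^3\le Cj$ and contains at least $cj$ connectors. Summing over blocks gives Eq. (5).

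### Proof of Lemma 1

Put $\ell=t^{1-\varepsilon/2}$ and $w=e^\ell$, so that $w=N^{o(1)}$. We explore the network from $U$ in three steps.

*Step 1: reaching a heavy vertex.* Let $u_0=U$, and let $u_{i+1}$ be the end of the first edge sent by $u_i$. The chain stays at vertex 1 once it arrives there. Since $\sum_{j<k}\phi_js_j\le s_k^2/2$, we have $\mathbb E\,s_{u_\tau}\le2^{-\tau}$. Thus, for integers $1\le K<N$,

$$\mathbb P(u_\tau>K)\le C\,2^{-\tau}\sqrt{N/K}.\tag{A1}$$

Take $K=\lfloor N/w^8\rfloor$ and $\tau=\lfloor\varepsilon t/8\rfloor$, and stop the chain at its first vertex $h\in[K]$. Unless $U\in[K]$, the law of $h$ is proportional to $\phi$ on $[K]$. Under that law, $\phi_h<w^3/N$ has probability at most $Kw^3/(Ns_{K+1})\le C/w$. So with probability $1-O(1/w)$, the chain takes at most $\tau$ steps and $\phi_h\ge w^3/N$. Equations (4) and (5) also give $\phi_h\le CN^{-1/2}$.

*Step 2: growth.* As in Ref. [14], we link old vertices through younger ones. Let $I$ be the set of connectors in $(N/w,N/2]$, and let $J=\{j\in(N/w^2,N/w]:\chi_j\le w\}$. By Eqs. (4) and (5),

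$$\sum_{k\in I}s_k^{-2}\ge cN\ell,\qquad\sum_{j\in J}\phi_j^2\ge\frac{c\ell}N,\qquad\max_{j\in J}\phi_j\le\frac{Cw^2}N.\tag{A2}$$

In the middle sum, the condition $\chi_j\le w$ removes at most $C\ell/(wN)$.

For a small constant $c_1$, put $z_i=(c_1\ell^2)^iw^3/N$ and $q=\lfloor(1-\varepsilon/4)t/2\rfloor$. For large $t$,

$$t^{(1-0.8\varepsilon)t}\le Nz_q\le t^t\le N^{0.6}.\tag{A3}$$

We construct disjoint sets $A_0=\{h\}$ and $A_1,\dots,A_q\subset J$ such that $A_i\subset B(U,\tau+2i)$ and $z_i\le\phi(A_i)\le2N^{-0.4}$.

Initially only the vertices of the chain are *used*. In round $i$, ask of each unused $k\in I$ whether its first edge ends in $A_i$. If it does, reveal its second edge and declare $k$ used. The first edge of an unused $k$ has been conditioned only to avoid the earlier sets, whose total weight is $o(s_k)$. It therefore ends in $A_i$ with probability between $\phi(A_i)/s_k$ and $2\phi(A_i)/s_k$.

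By Markov's inequality, a round uses at most $N^{0.8}$ vertices, except with probability $N^{-0.2+o(1)}$. While this holds, deleting the used vertices from $I$ and the sets already constructed from $J$ changes the sums in Eq. (A2) by a factor $1-o(1)$. Each remaining $j\in J$ is then hit by a second edge revealed in round $i$ with probability at least

$$1-\exp(-cz_i\phi_jN\ell)\ge\tfrac12cz_i\phi_jN\ell .$$

The weight of the set that is hit has mean $\mu\ge2z_{i+1}$ if $c_1$ is small enough. The vertices $k$ act independently and each hits at most one $j$, so the hit events are pairwise negatively correlated. The variance is thus at most $Cw^2\mu/N$. By Chebyshev's inequality, the weight is at least $z_{i+1}$ except with probability $C/w$. Let $A_{i+1}$ be a minimal subset of weight at least $z_{i+1}$. Its weight is at most $2z_{i+1}$, which completes the round.

*Step 3: meeting the ball.* Reveal the first edges of the connectors in $((1-\beta)N,N]$ that are not on the chain. Since $\beta N\ge N^{0.7}$, there are at least $c\beta N$ of them. Let $Q$ be the set of those whose first edge ends in $A_q$. By Chebyshev's inequality, $|Q|\ge c\beta Nz_q$ except with probability $Ct^{-0.4t}$. Also $Q\subset B(U,t-2)$.

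Now reveal every edge except the second edges of $Q$, and write $B^-$ for balls in the revealed graph. Put $\theta=\beta^{-1}t^{-(1-\varepsilon)t}$. Let $r$ be the least radius with $\phi(B^-(v,r)\cap[(1-\beta)N])>\theta$, and let $r=\infty$ if there is none.

If $r$ is finite, each unrevealed edge independently ends in $B^-(v,r)$ with probability at least $\theta$. By Eq. (A3), at least one does so except with probability $\exp(-ct^{0.2\varepsilon t})$. In that case $d(U,v)-t<r$, which also holds trivially when $r=\infty$.

Every vertex of $Q$ is at distance at least $d(U,v)-t+2$ from $v$. Hence $B(v,d(U,v)-t)=B^-(v,d(U,v)-t)$, and the claimed bound follows from the definition of $r$. The exceptional probabilities in the three steps sum to less than $t^{-10}$ for large $t$. ∎

### Proof of Lemma 2

We use a switching argument, a method familiar from random graph enumeration [15]. Here it acts on the network together with a marked geodesic, and it inserts a hub into that geodesic.

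*Free vertices.* Assume $D\ge2t$, and put

$$Z=B(U,D-t+L)\cup B(V,D-t+L),\qquad Y=t^{(1-3\varepsilon)t}\le N^{(1-\varepsilon)/2}.$$

The set $Z$ contains $B(U,t+L)$ and every geodesic from $U$ to $V$. Call the vertices outside $Z$ *free*. Apply Lemma 1 at both ends, with $t-L$ in place of $t$ and with $\beta=1/2$ and $\beta=\delta/2$. Except with probability $Ct^{-10}$,

$$\phi(Z\cap[N/2])\le\frac1Y,\qquad\phi\big(Z\cap[(1-\delta/2)N]\big)\le\frac1{\delta Y}.\tag{A4}$$

Since $y/Y=t^{-\varepsilon t}\to0$, Eq. (A4) has three consequences.

(a) *The free hubs $b$ satisfy $\sum\phi_b^2\ge cN^{-1}\ln y$.* The sum over all $b\in(N/Y^2,N/y^2]$ is at least $cN^{-1}\ln(Y/y)$. By the Cauchy–Schwarz inequality, the part of it coming from $Z$ is at most

$$\Big(Y^{-1}\sum_{b>N/Y^2}\phi_b^3\Big)^{1/2}\le C/N .$$

(b) *A resampled edge of a non-hub $v$ ends at a free vertex with probability at least $c$.* The set $[v-1]\cap[N/2]$ has weight at least $cs_v$, where $s_v\ge c/y$, and $Z$ removes at most $1/Y$ of this weight.

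(c) *If $u$ is neither a hub nor young, the free connectors $k>u$ satisfy $\sum s_k^{-2}\ge cN\ln(N/u)$.* By Eq. (5), this bound holds for the sum over all connectors in $(u,(1-\delta/2)N]$. Each connector satisfies $s_k^{-2}\le CN\phi_k/s_k$. Those in $Z\cap[N/2]$ therefore contribute at most $CNy/Y$, and they occur only if $u<N/2$. The others in $Z$ contribute at most $CN/(\delta Y)=CN\delta y/Y$. Since $\ln(N/u)\ge\delta$, both losses are negligible.

*The switchings.* Choose uniformly among parallel edges at each step of $\Gamma$, so that $\Gamma$ becomes a sequence of edges. A configuration $\xi=(G,U,V,\Gamma)$, in which $G$ records the end of every edge, has probability

$$\pi(\xi)=\frac{\mathbb P(G)}{N^2\,\sigma(U,V)\,\nu(\Gamma)},$$

where $\nu(\Gamma)$ is the product of the edge multiplicities along $\Gamma$.

Let $\Omega_r$ be the set of configurations with $D\ge2t$ in which $(v_i)_{i\in\Lambda}$ has exactly $r$ hubs and no two consecutive young vertices. We must bound $\pi(\Omega_0)$.

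Take $\xi\in\Omega_r$, with $r\le1$, satisfying Eq. (A4). Draw each edge as an arrow from the vertex that sends it. The following operations act on hub-free segments of $\Gamma$ inside $\Lambda$, read in either direction.

1. Replace $a\to v\leftarrow a'$ by $a\to b\leftarrow a'$, redirecting both edges to a free hub $b$.
2. Replace $a\to v\to v'\to a'$ by $a\to b\leftarrow k\to a'$, where $b$ is a free hub and $k>a'$ is a free connector. The edge of $a$ and the first two edges of $k$ are redirected as shown. The edges $v\to v'$ and $v'\to a'$ are redirected to arbitrary earlier free vertices.

Any six consecutive non-hubs contain a segment of one of these types. Indeed, if the first type is absent, the five arrows have the form $\leftarrow\cdots\leftarrow\,\to\cdots\to$, and three consecutive arrows agree. So $\xi$ has at least $ct$ usable segments. In type 2 the vertex $a'$ is not young, since otherwise $v'$ would be young too.

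*The new pathway is a geodesic.* Let $\xi'=(G',U,V,\Gamma')$ be the result, and let the old segment occupy the positions $[i,j]\subset[t-L,t+L]$. Call the redirected edges *new*. Each new edge has a free end, and its other end is free or on the old segment.

Consider a path from $U$ to $V$ in $G'$ of length $n\le D$. If it has no free vertex, it is a geodesic of $G$. Otherwise let $n_1\le n_2$ be the positions of its first and last free vertices. Let $u_-$ be the vertex at position $n_1-1$ and $u_+$ the vertex at position $n_2+1$. The parts before $u_-$ and after $u_+$ lie in $G$.

If the edge after $u_-$ is old, then $n_1>t+L\ge j$. If it is new, then $n_1>i$. Likewise, if the edge before $u_+$ is old, then $n_2<t-L\le i$, and if it is new, then $n_2<j$. Since $n_1\le n_2$, both edges must be new, so $u_-$ and $u_+$ lie on the old segment.

The stretch from $u_-$ to $u_+$ has length at least 2. It has length at least 3 if it joins $a$ and $a'$ in type 2, because the only new edges at these vertices lead to the distinct vertices $b$ and $k$. Replacing the stretch by the corresponding part of the old segment therefore gives a walk in $G$ of length at most $n$. Hence $n=D$, the walk is a geodesic of $G$, and the stretch has at most three edges. Its first and last edges are new, so there are only boundedly many possible stretches.

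It follows that $\Gamma'$ is a geodesic of $G'$ and that $\sigma_{G'}(U,V)\le C\sigma_G(U,V)$. Also $\nu(\Gamma')\le m_*^3\nu(\Gamma)$. The switching adds one hub to the window and creates no young pair. Thus

$$\xi'\in\Omega_{r+1},\qquad\frac{\pi(\xi)}{\mathbb P(G)}\le C\,\frac{\pi(\xi')}{\mathbb P(G')}.\tag{A5}$$

*Counting the switchings.* Define

$$\kappa=\frac{Ns_as_{a'}}{\ln y}\quad\text{(type 1)},\qquad\kappa=\frac{s_a}{\phi_{a'}\ln y\,\ln(N/a')}\quad\text{(type 2)}.$$

For each switching, let $R$ be $\kappa$ times the probability that the redirected edges take their new ends. Let $\bar R$ be $\kappa$ times the probability that they take their old ends. Independence of the edges gives $\mathbb P(G)R=\mathbb P(G')\bar R$, so Eq. (A5) yields

$$\pi(\xi)R\le C\pi(\xi')\bar R.\tag{A6}$$

Fix $\xi$ and a usable segment, and sum $R$ over the switchings of that segment. By (a), (b) and (c), the sums for the two types are at least

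$$\kappa\sum_b\frac{\phi_b^2}{s_as_{a'}}\ge c\qquad\text{and}\qquad c\,\kappa\sum_{b,k}\frac{\phi_b^2\,\phi_{a'}}{s_a\,s_k^2}\ge c',$$

respectively. The total of $R$ over all switchings from $\xi$ is therefore at least $ct$.

Now fix $\xi'$, and sum $\bar R$ over the switchings that lead to it. There are boundedly many choices for the position of $b$, the type and the direction. These determine $a$, $a'$ and, in type 2, $k$. For type 1 it remains to choose $v$, and the sum is at most

$$\kappa\sum_{v>N/y^2}\frac{\phi_v^2}{s_as_{a'}}\le C .$$

For type 2 it remains to choose $v$ and $v'$, one edge of each, and the old ends of the two edges of $k$. The probabilities of those old ends sum to at most 1. By Eqs. (4) and (5), the sum is at most

$$m_*^2\,\kappa\,\frac{\phi_{a'}}{s_a}\Big(\sum_{v>a'}\frac{\phi_v}{s_v}\Big)^2\le C\,\frac{\ln(N/a')}{\ln y}\le C,$$

because $a'$ is neither young nor a hub.

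Summing Eq. (A6) over all switchings gives

$$ct\,\big(\pi(\Omega_r)-Ct^{-10}\big)\le C\pi(\Omega_{r+1}),\qquad r=0,1 .$$

Since $\pi(\Omega_2)\le1$, we obtain $\pi(\Omega_0)\le Ct^{-2}$. ∎
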